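\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand\dC{\mathbb{C}}
\newcommand\dN{\mathbb{N}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\meas}{meas}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of Wolff's theorem on Fatou and non-escaping sets of exponential polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Wolff showed that for a large class of exponential polynomials, all points outside a set of finite Lebesgue measure are fast escaping and lie in the Julia set. We give a short proof of this theorem, adapting an argument of Bergweiler for logarithmic area. The proof uses only the change of variables formula, Jensen's formula and Harnack's inequality.
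\end{abstract}

\section{Introduction and results}

The \textit{Fatou set} $F(f)$ of a transcendental entire function $f$ is the largest open set on which the iterates $f^n$ are normal, and $J(f):=\dC\setminus F(f)$ is the \textit{Julia set}; see \cite{bergweiler93} for background. The points whose orbits tend to infinity form the \textit{escaping set} $I(f)$. Write $M(r,f):=\max_{|z|=r}|f(z)|$, let $M^n(\cdot,f)$ be the iterates of $M(\cdot,f)$, and fix $R_0>0$ with $M(r,f)>r$ for all $r\ge R_0$. The \textit{fast escaping set} of Bergweiler and Hinkkanen \cite{bergweiler-hinkkanen} is the subset of $I(f)$ given by
$$A(f):=\{z:\ \text{for some }l\in\dN,\ |f^n(z)|\ge M^{n-l}(R_0,f)\text{ for all }n>l\}.$$
We write $\meas$ for Lebesgue measure in the plane.

The study of the measure of these sets goes back to McMullen \cite{mcmullen}, who proved that $\meas(J(f))>0$ for $f(z)=\sin(az+b)$ with $a\ne0$. Sixsmith \cite{sixsmith} obtained $\meas(A(f)\cap J(f))>0$ for certain sums of exponentials. Schubert \cite{schubert}, and then Zhang and Yang \cite{zhang-yang}, showed for certain periodic functions that the Fatou set has finite measure in a period strip. In the whole plane, Hemke \cite[Theorem 5.1]{hemke} proved that $\meas(\dC\setminus I(f))<\infty$ for $f=Q_1e^P+Q_2e^{-P}$, with non-zero polynomials $Q_1,Q_2$ and a polynomial $P$ of degree at least $3$. Further results are surveyed in \cite[Section 9.2]{bergweiler-rempe}.

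Wolff \cite{wolff} extended Hemke's theorem to \textit{exponential polynomials}
\begin{equation}\label{eq_f}
f(z)=\sum_{j=1}^NQ_j(z)\exp(b_jz^d+P_j(z)).
\end{equation}
Here $d\ge3$ is an integer, the $b_j$ are distinct non-zero complex numbers, the $Q_j$ are non-zero polynomials, and the $P_j$ are polynomials of degree less than $d$. We number the terms so that the arguments $\theta_j:=\arg(b_j)\in[0,2\pi)$ are non-decreasing, and put $\theta_{N+1}:=\theta_1+2\pi$. We call the intervals $(\theta_j,\theta_{j+1})$, $1\le j\le N$, the \textit{gaps}.

\begin{thm}[{\cite[Theorem 1.1]{wolff}}]\label{thm_short}
Let $f$ be as in \eqref{eq_f}. If every gap has length less than $\pi$, then $\meas(\dC\setminus(A(f)\cap J(f)))<\infty$.
\end{thm}

The conclusion can fail when there is a gap of length $\pi$. An example is $e^{iz}\sinh(z^3)$; see \cite[Example 1.2]{wolff}. Wolff's main theorem, which contains Theorem \ref{thm_short}, allows such gaps under a condition on the $P_j$.

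\begin{thm}[{\cite[Theorem 1.3]{wolff}}]\label{thm_main}
Let $f$ be as in \eqref{eq_f}, and let every gap have length at most $\pi$. If length $\pi$ occurs, assume also that there are indices $k,l$ such that $\theta_k$ and $\theta_l$ are, modulo $2\pi$, the two endpoints of a gap of this length, and
\begin{equation}\label{eq_extra}
P_k=b_kg+g_k,\qquad P_l=b_lg+g_l,
\end{equation}
where $g$ is a polynomial of degree at most $d-1$, and $g_k,g_l$ are polynomials of degree at most $d-3$. Then $\meas(\dC\setminus(A(f)\cap J(f)))<\infty$.
\end{thm}

Our aim is to give a short proof of Theorem \ref{thm_main}. The proof in \cite{wolff}, the only one known to us, follows McMullen's method. It tiles the plane by squares on which $f$ is injective, packs the image of each square with further squares, and bounds the distortion of all iterates by Koebe's theorem. It also quotes a lemma on iterated exponentials from \cite{bergweiler18}, a criterion of Sixsmith \cite[Theorem 3.1]{sixsmith}, and a theorem of Zheng \cite{zheng} on multiply connected Fatou components. We need none of these steps or results.

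Instead, we find a set $G$ with complement of finite measure such that taking preimages in $G$ at least halves Lebesgue measure. Summing a geometric series then bounds the measure of the set of points that ever leave $G$. This scheme is due to Bergweiler \cite[proof of Theorem 1.3]{bergweiler18}, who used it, together with a bound for the number of preimages, for the logarithmic area $dx\,dy/|z|^2$. His theorems give an exceptional set of finite logarithmic area. This is weaker than what is needed here, since they apply to $\sin z$, whose Fatou set has infinite measure.

To run the scheme for Lebesgue measure, we observe that the preimages in $G$ of a point $w$ have modulus at most a power of $\log|w|$. So their number is also at most a power of $\log|w|$, while $|f'|$ is at least of the size of $|w|$ at each of them, up to such a power. The inequalities that give this also show directly that orbits remaining in $G$ lie in $A(f)\cap J(f)$.

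From now on, $f$ is as in Theorem \ref{thm_main}. Section \ref{sec_f} establishes two inequalities for $f$, Section \ref{sec_preimages} contains the estimate for preimages, and Section \ref{sec_proof} completes the proof.

\section{The behaviour of $f$}\label{sec_f}

As in \cite[Section 2]{wolff}, we remove a set outside which one term of \eqref{eq_f} dominates. The choice of this set and the computation of its measure are essentially Wolff's. Put
$$q_j(z):=b_jz^d+P_j(z),\qquad\nu:=d-\frac52,$$
and
$$E:=\bigcup_{j\ne k}\{z:\ |\re(q_j(z)-q_k(z))|\le|z|^\nu\}.$$

We use the change of variables formula in the following form. If $h$ is entire, $Z,B\subset\dC$ are Borel sets, and $h'$ has no zeros in $Z$, then, with $w=u+iv$,
\begin{equation}\label{eq_change}
\meas(Z\cap h^{-1}(B))=\int_B\ \sum_{z\in Z,\ h(z)=w}\frac{1}{|h'(z)|^2}\,du\,dv.
\end{equation}
To see this, split $Z$ into countably many Borel sets, each contained in a disk on which $h$ is injective.

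\begin{lemma}\label{lemma_E}
We have $\meas(E)<\infty$.
\end{lemma}

\begin{proof}
Fix $j\ne k$. The polynomial $p:=q_j-q_k$ has degree $d$ and leading coefficient $b:=b_j-b_k\ne0$. It is enough to show that
$$Z:=\{z:\ |z|\ge r_0,\ |\re p(z)|\le|z|^\nu\}$$
has finite measure for some $r_0$. Write $p(z)=u+iv$. As $z\to\infty$ in $Z$, we have $|v|\sim|b||z|^d$, because $\nu<d$, and $|p'(z)|\sim d|b||z|^{d-1}$. So if $r_0$ and $K$ are large, then
$$|v|\ge1,\qquad|u|\le K|v|^{\nu/d},\qquad|p'(z)|^{-2}\le K|v|^{-2+2/d}\qquad\text{for }z\in Z.$$
Since $p$ takes each value at most $d$ times, \eqref{eq_change} with $B=\dC$ gives
$$\meas(Z)\le\int_{|v|\ge1}2K|v|^{\nu/d}\cdot dK|v|^{-2+2/d}\,dv=4dK^2\int_1^\infty v^{-1-1/(2d)}\,dv<\infty.\qedhere$$
\end{proof}

\begin{lemma}\label{lemma_f}
Let $\alpha:=1/4$. For all $z\notin E$ of sufficiently large modulus,
\begin{equation}\label{eq_key}
|z|^\alpha\le\log|f(z)|\le\left|\frac{zf'(z)}{f(z)}\right|.
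\end{equation}
\end{lemma}

\begin{proof}
For $z\notin E$, let $m=m(z)$ be the index for which $\re q_m(z)$ is largest. By the definition of $E$,
\begin{equation}\label{eq_dominant}
\re q_m(z)\ge\re q_j(z)+|z|^\nu\qquad\text{for }j\ne m.
\end{equation}
All asymptotic relations below refer to $z\to\infty$ outside $E$. They are uniform, since $m$ takes only finitely many values.

By \eqref{eq_dominant}, $\exp(q_j(z)-q_m(z))$ tends to zero faster than any power of $1/|z|$ for $j\ne m$. Hence the $m$-th term dominates in both $f=\sum_jQ_je^{q_j}$ and $f'=\sum_j(Q_j'+Q_jq_j')e^{q_j}$, so that
$$f(z)\sim Q_m(z)e^{q_m(z)}\qquad\text{and}\qquad f'(z)\sim db_mz^{d-1}Q_m(z)e^{q_m(z)}.$$
It follows that $|zf'(z)/f(z)|\sim d|b_m||z|^d$, whereas
$$\log|f(z)|=\re q_m(z)+O(\log|z|)\le(1+o(1))|b_m||z|^d.$$
As $d>1$, this proves the second inequality in \eqref{eq_key}. As $\nu\ge1/2>\alpha$, the first one follows once we show that $\re q_m(z)\ge c|z|^\nu$ for some $c>0$ and all large $z\notin E$.

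Suppose first that all gaps have length less than $\pi$. Then every open half-plane with $0$ on its boundary contains some $b_j$. So the continuous function $\zeta\mapsto\max_j\re(b_j\zeta)$ has a positive minimum $c_0$ on the unit circle. Thus $\re q_m(z)\ge c_0|z|^d-O(|z|^{d-1})$, which suffices.

Otherwise, let $k,l$ be as in Theorem \ref{thm_main}. Then $b_k$ and $b_l$ point in opposite directions, that is, $|b_l|b_k+|b_k|b_l=0$. By \eqref{eq_extra},
$$|b_l|q_k(z)+|b_k|q_l(z)=|b_l|g_k(z)+|b_k|g_l(z)=O(|z|^{d-3}).$$
At least one of $k,l$ differs from $m$, so \eqref{eq_dominant} gives
\begin{align*}
(|b_k|+|b_l|)\re q_m(z)&\ge\re\bigl(|b_l|q_k(z)+|b_k|q_l(z)\bigr)+\min\{|b_k|,|b_l|\}\,|z|^\nu\\
&=\min\{|b_k|,|b_l|\}\,|z|^\nu+O(|z|^{d-3}).
\end{align*}
This suffices because $\nu>d-3$.
\end{proof}

In particular, $f$ is transcendental. With $\beta:=d+1$, it is also clear from \eqref{eq_f} that
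\begin{equation}\label{eq_order}
\log M(r,f)\le r^\beta\qquad\text{for all large }r.
\end{equation}

\section{Preimages}\label{sec_preimages}

Let $R\ge e^2$ be so large that \eqref{eq_key} holds on
$$G:=\{z\notin E:\ |z|\ge R\}.$$
In particular, $f'$ has no zeros in $G$.

\begin{lemma}\label{lemma_half}
If $R$ is large enough, then every Borel set $B\subset\dC$ satisfies
$$\meas(G\cap f^{-1}(B))\le\frac12\meas(B).$$
\end{lemma}

\begin{proof}
By \eqref{eq_change}, it is enough to show that
$$S(w):=\sum_{z\in G,\ f(z)=w}\frac{1}{|f'(z)|^2}\le\frac12\qquad\text{for }w\in f(G).$$
Define $r$ by $|w|=\exp(r^\alpha)$. If $z\in G$ and $f(z)=w$, then the two inequalities in \eqref{eq_key} give
$$R\le|z|\le r\qquad\text{and}\qquad|f'(z)|\ge\frac{|w|\log|w|}{|z|}\ge\frac{\exp(r^\alpha)}{r}.$$
In particular, $\exp(R^\alpha)\le|w|\le M(r,f)$, and so $|f(0)-w|\ge1$ if $R$ is large. Let $n$ be the number of zeros of $f-w$ in $\{z:|z|\le r\}$. Jensen's formula for the disk of radius $er$ and \eqref{eq_order} yield
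$$n\le\log\frac{M(er,f)+|w|}{|f(0)-w|}\le\log\bigl(2M(er,f)\bigr)\le(er)^\beta+1.$$
Therefore
$$S(w)\le\bigl((er)^\beta+1\bigr)\,r^2\exp(-2r^\alpha).$$
Since $r\ge R$, the right-hand side is at most $1/2$ when $R$ is large.
\end{proof}

\begin{remark}
The sum $S(w)$ is a transfer operator applied to the characteristic function of $G$. Mayer and Urba\'nski \cite{mayer-urbanski} bound such operators for functions of finite order by counting preimages with Nevanlinna theory.
\end{remark}

\section{Proof of Theorem \ref{thm_main}}\label{sec_proof}

We first locate the set
$$T:=\{z:\ f^n(z)\in G\text{ for all }n\ge0\}.$$

\begin{lemma}\label{lemma_A}
If $R$ is large enough, then $T\subset A(f)$.
\end{lemma}

\begin{proof}
Put $\varepsilon:=\alpha/(2\beta)\in(0,1)$. If $R$ is large, then $R^\varepsilon\ge R_0$, and \eqref{eq_order} and \eqref{eq_key} give
$$\log M(|z|^\varepsilon,f)\le|z|^{\alpha/2}\le\varepsilon|z|^\alpha\le\varepsilon\log|f(z)|\qquad\text{for }z\in G.$$
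That is, $|f(z)|^\varepsilon\ge M(|z|^\varepsilon,f)$ on $G$. Since $M(\cdot,f)$ is increasing, induction shows that
$$|f^n(z)|\ge|f^n(z)|^\varepsilon\ge M^n(R_0,f)\qquad\text{for }z\in T\text{ and }n\ge0.$$
Hence $T\subset A(f)$.
\end{proof}

\begin{lemma}\label{lemma_J}
We have $T\subset J(f)$.
\end{lemma}

\begin{proof}
For $|z|>1$ let $\rho(z):=1/(|z|\log|z|)$. Since $R\ge e^2$, the second inequality in \eqref{eq_key} gives
$$\rho(f(z))|f'(z)|\ge\frac{1}{|z|}\ge2\rho(z)\qquad\text{for }z\in G.$$
Let $z_0\in T$ and $u_n:=\log|f^n|$. By the chain rule,
\begin{equation}\label{eq_expand}
\frac{|\nabla u_n(z_0)|}{u_n(z_0)}=\rho(f^n(z_0))\,|(f^n)'(z_0)|\ge2^n\rho(z_0).
\end{equation}
Suppose that $z_0\in F(f)$. Then the iterates are spherically equicontinuous at $z_0$. As $|f^n(z_0)|\ge e^2$ for all $n$, there is $\delta>0$ such that $|f^n(z)|>1$ for all $n$ whenever $|z-z_0|<\delta$. So every $u_n$ is positive and harmonic in this disk. Harnack's inequality gives $|\nabla u_n(z_0)|\le2u_n(z_0)/\delta$, which contradicts \eqref{eq_expand} for large $n$.
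\end{proof}

\begin{remark}
The proof of Lemma \ref{lemma_A} is a variant of the comparison of $|f(z)|$ with $M(\varepsilon|z|,f)$ in \cite{sixsmith}. Lemma \ref{lemma_J} follows the idea by which Eremenko and Lyubich \cite[Theorem 1]{eremenko-lyubich} showed that $I(f)\subset J(f)$ for functions with a bounded set of singular values. The arguments in \cite{bergweiler18, sixsmith} use expansion of the metric $|dz|/|z|$, and leave multiply connected Fatou components to be excluded separately. Using the hyperbolic metric $\rho(z)|dz|$ of $\{z:|z|>1\}$ removes this step.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Fix $R$ so that Lemmas \ref{lemma_half} and \ref{lemma_A} apply. Let $X_n$ be the set of points whose orbit first leaves $G$ at time $n$. Thus
$$X_0=\dC\setminus G,\qquad X_{n+1}=G\cap f^{-1}(X_n),\qquad\dC\setminus T=\bigcup_{n=0}^\infty X_n.$$
Lemma \ref{lemma_half} gives $\meas(X_n)\le2^{-n}\meas(X_0)$, and Lemmas \ref{lemma_A} and \ref{lemma_J} give $T\subset A(f)\cap J(f)$. By Lemma \ref{lemma_E}, we conclude that
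$$\meas\bigl(\dC\setminus(A(f)\cap J(f))\bigr)\le\sum_{n=0}^\infty\meas(X_n)\le2\bigl(\pi R^2+\meas(E)\bigr)<\infty.\qedhere$$
\end{proof}

\begin{remark}
Sections \ref{sec_preimages} and \ref{sec_proof} use only \eqref{eq_key} and \eqref{eq_order}, with $0<\alpha\le\beta$, and the fact that $\meas(E)<\infty$. So the conclusion of Theorem \ref{thm_main} holds for every entire function of finite order that satisfies \eqref{eq_key}, for some $\alpha>0$, outside a set of finite measure.
\end{remark}

\end{document}
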